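\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=black]{hyperref}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
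\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Unicycle posets: a short proof]{A short proof that unicycle posets have dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abram and Segovia proved in 2025 that a finite poset with at most one cycle in its cover graph has dimension at most $3$, as conjectured by Bollob\'as and Brightwell. We give a short, constructive and self-contained proof, which uses a single rule for gluing realizers and does not depend on the shape of the cycle. With one more step, the method gives the same bound for any number of vertex-disjoint cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bP$ be a finite poset. A \emph{realizer} of $\bP$ is a list of linear orders on its elements such that $x<y$ holds in $\bP$ exactly when it holds in every order of the list. The \emph{dimension} $\dim(\bP)$, defined by Dushnik and Miller \cite{DM}, is the least length of a realizer.

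The \emph{cover graph} of $\bP$ has an edge $xy$ for each cover relation $x\lessdot y$. When this graph is connected, we call $\bP$ a \emph{tree poset} if the graph has no cycle, and a \emph{unicycle poset} if it has exactly one.

Trotter and Moore \cite{TM} showed that three linear orders suffice for a tree poset, whereas a planar cover graph does not bound the dimension at all \cite{Kelly}. The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Abram and Segovia \cite{AS}]\label{thm:main}
If the cover graph of a finite poset $\bP$ has at most one cycle, then $\dim(\bP)\leq 3$.
\end{theorem}

Bollob\'as and Brightwell \cite{BB} conjectured this statement in their work on random graph orders. Its relevance there is that, for a constant $c<1$, with high probability no component of the random graph $G(n,c/n)$ has two cycles.

The weaker bound $4$ was obtained by Otta \cite{Otta}, along with the bound $3$ for two subclasses. The bound $4$ also follows from the theorem of Felsner, Trotter and Wiechert on outerplanar cover graphs \cite{FTW}, and from an argument of Brightwell recorded in \cite{GK}. To our knowledge, the only previous proof of Theorem~\ref{thm:main} is that of \cite{AS}. It views the cycle as a subdivided crown, builds realizers separately for trees attached at extremal and at non-extremal vertices, and merges them. Each of these three steps has four cases, according to the size of the crown.

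Our proof needs no crowns and none of these cases. We cut the cycle at one of its minimal elements, which leaves two tree posets, and we glue suitable realizers of these trees. The same gluing rule produces the realizers of the trees. As a result, pairs of elements are examined only once, in the few lines that prove Lemma~\ref{lem:glue}. The method also yields a stronger theorem, which answers \cite[Questions 10.2 and 10.3]{AS} for vertex-disjoint cycles.

\begin{theorem}\label{thm:disjoint}
If the cycles of the cover graph of a finite poset $\bP$ are pairwise vertex-disjoint, then $\dim(\bP)\leq 3$.
\end{theorem}

After fixing notation in Section~\ref{sec:basics}, we cut a unicycle poset into two trees in Section~\ref{sec:unicycle}. Section~\ref{sec:gluing} contains the gluing rule and Section~\ref{sec:trees} the realizers of the trees. Theorem~\ref{thm:main} follows in Section~\ref{sec:closing}. Section~\ref{sec:beyond}, which is not needed for it, proves Theorem~\ref{thm:disjoint}.

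\section{Acknowledgments}

No earlier result is used in the proofs, but several ideas are borrowed. The case $s=t$ of Proposition~\ref{prop:tree} is due to Abram and Segovia \cite[Proposition 6.2 and Corollary 6.3]{AS}. So is the plan of its induction: realize the elements above a vertex with two linear orders, then attach the remaining trees using the dual statement. What we add is that the vertex can be replaced by a path, that the third order is then arbitrary on the elements above this path, and that this freedom is enough to close the cycle. We also follow the notational conventions of \cite{AS}. Lemma~\ref{lem:glue} is related to the merge rule that Trotter, Walczak and Wang use at cut vertices \cite{TWW}, and Lemma~\ref{lem:path} is in the spirit of the classical bound $2$ for planar lattices \cite{BFR}.

\section{Basics}\label{sec:basics}

All posets are finite. Bold capitals stand for posets and their subsets, and subsets carry the induced order. For $\bX\subseteq\bP$, put
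\[
\up\bX:=\{y\in\bP\mid y\geq x\text{ for some }x\in\bX\},\qquad
\dn\bX:=\{y\in\bP\mid y\leq x\text{ for some }x\in\bX\}.
\]
We write $\up x$ and $\dn x$ when $\bX=\{x\}$. A subscript, as in $\up_{\bB}x$, specifies the ambient poset. The set $\bX$ is an \emph{up-set} if $\up\bX=\bX$, and a \emph{down-set} if $\dn\bX=\bX$.

Edges, paths, cycles and components refer to the cover graph. We have $x\leq y$ if and only if there is an \emph{upward path} $x\lessdot\cdots\lessdot y$, possibly of length zero. A subset is \emph{convex} if it contains every upward path between two of its elements. Its cover graph is then the subgraph that it induces. This applies to up-sets, to down-sets and to subtrees of a tree poset.

A linear order is written as a word, from its least element to its greatest. A word \emph{starts with} (respectively \emph{ends with}) a set $\bX$ if $\bX$ is the set of letters of one of its prefixes (respectively suffixes). In a factorization $L=L'L''$, either factor may be empty. A \emph{$k$-realizer} is a realizer made of $k$ words, not necessarily distinct, which we reorder freely.

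Reversing all the words of a realizer gives a realizer of the dual poset. If $\bX$ is an up-set of $\bP$, then some linear extension of $\bP$ ends with $\bX$: concatenate linear extensions of $\bP\setminus\bX$ and of $\bX$.

\section{Unicycle posets}\label{sec:unicycle}

\begin{definition}
Let $\bP=\bR\sqcup\bS$ be a partition of a poset, and let $\bD\subseteq\bR$ and $\bU\subseteq\bS$. We say that $\bP$ is the \emph{gluing of $\bR$ and $\bS$ along $(\bD,\bU)$} if the relations between $\bR$ and $\bS$ are exactly the relations $x<y$ with $x\in\bD$ and $y\in\bU$.
\end{definition}

\begin{remark}\label{rem:cut}
Suppose that, for some $r\in\bR$ and $\bX\subseteq\bS$, the edges between $\bR$ and $\bS$ are exactly the covers $r\lessdot x$ with $x\in\bX$. An upward path can leave $\bR$ only by one of these edges, and it cannot leave $\bS$. Hence $\bR$ is a down-set, $\bS$ is an up-set, and $\bP$ is their gluing along $(\dn r,\up\bX)$.
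\end{remark}

\begin{proposition}\label{prop:cut}
A unicycle poset is the gluing of two tree posets $\bR$ and $\bS$ along $(\dn r,\up\{s,t\})$, for some $r\in\bR$ and $s,t\in\bS$.
\end{proposition}

\begin{proof}
Let $r$ be minimal among the elements of the cycle. Its two neighbours $s$ and $t$ on the cycle both cover it. Deleting the edges $rs$ and $rt$ leaves two trees, one containing $r$ and the other containing the rest of the cycle. Apply Remark~\ref{rem:cut}.
\end{proof}

\section{Gluing realizers}\label{sec:gluing}

\begin{lemma}\label{lem:glue}
Let $\bP$ be the gluing of $\bR$ and $\bS$ along $(\bD,\bU)$. Let
\[
(R_1'R_1'',\;R_2,\;R_3)\qquad\text{and}\qquad(S_1'S_1'',\;S_2'S_2'',\;S_3)
\]
be realizers of $\bR$ and $\bS$ such that $\bD$ is the set of letters of $R_1'$, and $\bU$ is the set of letters common to $S_1''$ and $S_2''$. Then $\bP$ is realized by the three words
\begin{gather}
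S_1'\;R_1'\;S_1''\;R_1'',\label{g1}\\
S_2'\;R_2\;S_2'',\label{g2}\\
R_3\;S_3.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
On $\bR$ and on $\bS$, these words restrict to the given realizers. Let $x\in\bR$ and $y\in\bS$. In \eqref{g3}, $x$ is to the left of $y$. In \eqref{g2}, this holds if and only if $y$ is in $S_2''$. In \eqref{g1}, it holds if and only if $x$ is in $R_1'$ and $y$ is in $S_1''$. So $y$ is never to the left of $x$ in all three words, and $x$ is to the left of $y$ in all three exactly when $x\in\bD$ and $y\in\bU$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $\bP$ be the gluing of $\bR$ and $\bS$ along $(\bD,\bU)$. Let $(R_1'R_1'',R_2)$ and $(S_1'S_1'',S_2)$ be realizers of $\bR$ and $\bS$ such that $\bD$ and $\bU$ are the sets of letters of $R_1'$ and $S_1''$. Then $(S_1'R_1'S_1''R_1'',\;R_2S_2)$ is a realizer of $\bP$.
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:glue}, take $R_3=R_2$, $S_3=S_2''=S_2$ and $S_2'$ empty. Then \eqref{g2} and \eqref{g3} coincide.
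\end{proof}

\section{Tree posets}\label{sec:trees}

In view of Proposition~\ref{prop:cut}, we look for a $3$-realizer of a tree poset in which one word ends with $\up\{s,t\}$. The key point is that two words are enough for the elements lying above a path.

\begin{lemma}\label{lem:path}
Let $\bQ$ be a tree poset, let $\bW$ be a path such that $\bQ=\up\bW$, and let $a$ be an end of $\bW$. Then $\bQ$ has a realizer $(Q_1,Q_2)$ such that $Q_1$ starts with $\dn a$ and $Q_2$ ends with $\up a$.
\end{lemma}

\begin{proof}
We use induction on $|\bQ|$, the case $|\bQ|=1$ being trivial. If $\bW=\{a\}$, add a neighbour of $a$ to $\bW$. We may thus assume that $a$ has a neighbour $b$ in $\bW$.

Deleting the edge $ab$ splits $\bQ$ into two subtrees $\bA\ni a$ and $\bB\supseteq\bW\setminus\{a\}$. An upward path from $\bW$ to $\bA$ contains $a$, so $a$ is the minimum of $\bA$. An upward path from $\bW$ to $\bB$ meets $\bW\setminus\{a\}$, so $\bB=\up_{\bB}(\bW\setminus\{a\})$. By induction, $\bA$ has a realizer $(aA_1,\,aA_2)$, and $\bB$ has a realizer $(B_1,B_2)=(B_1'B_1'',\,B_2'B_2'')$ in which the sets of letters of $B_1'$ and $B_2''$ are $\dn_{\bB}b$ and $\up_{\bB}b$.

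If $a\lessdot b$, then $\bQ$ is the gluing of $\bA$ and $\bB$ along $(\{a\},\up_{\bB}b)$. Corollary~\ref{cor:two}, with the indices $1$ and $2$ exchanged, gives the realizer
\[
Q_1=a\,A_1\,B_1,\qquad Q_2=B_2'\,a\,B_2''\,A_2 .
\]
It has the required form, since $\dn a=\{a\}$ and $\up a=\bA\cup\up_{\bB}b$.

If $b\lessdot a$, then $\bQ$ is the gluing of $\bB$ and $\bA$ along $(\dn_{\bB}b,\bA)$. Corollary~\ref{cor:two} gives the realizer
\[
Q_1=B_1'\,a\,A_1\,B_1'',\qquad Q_2=B_2\,a\,A_2 .
\]
It has the required form, since $\dn a=\dn_{\bB}b\cup\{a\}$ and $\up a=\bA$.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $\bT$ be a tree poset and let $s,t\in\bT$, possibly equal. Then $\bT$ has a $3$-realizer in which one word ends with $\up\{s,t\}$. Dually, it has a $3$-realizer in which one word starts with $\dn\{s,t\}$.
\end{proposition}

\begin{proof}
We prove both statements together by induction on $|\bT|$. By duality, it is enough to treat the first. Let $\bW$ be the path from $s$ to $t$, and let $\bQ:=\up\bW$. This is a subtree of $\bT$, and it has a realizer $(Q_1,Q_2)$ by Lemma~\ref{lem:path}. Let $Q_3$ be any linear extension of $\bQ$ that ends with $\up\{s,t\}$.

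Let $\bK_1,\dots,\bK_m$ be the components of $\bT\setminus\bQ$, where $m\geq0$. Since $\bT$ is a tree and $\bQ$ is connected, each $\bK_j$ is joined to $\bQ$ by exactly one edge $k_ju_j$, with $k_j\in\bK_j$ and $u_j\in\bQ$. Since $\bQ$ is an up-set, $k_j\lessdot u_j$. Number the components so that each $u_{j+1}$ is equal to $u_j$ or to its right in $Q_2$.

Starting from $\bQ$ and its realizer $(Q_1,Q_2,Q_3)$, we add $\bK_1,\dots,\bK_m$ in this order. We maintain a realizer $(L_1,L_2,L_3)$ of the current subtree with two properties:
\begin{enumerate}
\item[(i)] $L_1$ and $L_2$ restrict to $Q_1$ and $Q_2$ on $\bQ$, and $Q_3$ is a suffix of $L_3$;
\item[(ii)] if $\bK_j$ is the next component, all letters to the right of $u_j$ in $L_2$ belong to $\bQ$.
\end{enumerate}
Both hold at the start.

Adding $\bK_j$ amounts to gluing $\bR=\bK_j$ and the current subtree $\bS$ along $(\dn k_j,\up u_j)$. By induction, $\bK_j$ has a $3$-realizer whose first word starts with $\dn k_j$. For $i=1,2$, write $L_i=S_i'S_i''$, where $u_j$ is the first letter of $S_i''$. Every element of $\up u_j$ is in both $S_1''$ and $S_2''$. Conversely, a letter common to $S_1''$ and $S_2''$ is in $\bQ$ by (ii), and so it is in $\up u_j$ by (i), because $(Q_1,Q_2)$ is a realizer of $\bQ$.

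Thus Lemma~\ref{lem:glue} applies. It keeps the order of the old letters, and it inserts the letters of $\bK_j$ just before $u_j$ in $L_2$ and at the beginning of $L_3$. This preserves (i), and also (ii) thanks to our numbering. After the last step we have a realizer of $\bT$, and $L_3$ ends with $\up\{s,t\}$ by (i).
\end{proof}

\section{Closing the cycle}\label{sec:closing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A disjoint union of two posets is a gluing along $(\emptyset,\emptyset)$, to which Lemma~\ref{lem:glue} applies with $R_1'$ and $S_1''$ empty. So we may assume that $\bP$ is connected. Tree posets are covered by Proposition~\ref{prop:tree}.

Let $\bP$ be a unicycle poset, and take $\bR,\bS,r,s,t$ as in Proposition~\ref{prop:cut}. By Proposition~\ref{prop:tree}, $\bR$ has a $3$-realizer whose first word starts with $\dn r$, and $\bS$ has a $3$-realizer whose first word ends with $\up\{s,t\}$. Lemma~\ref{lem:glue}, with $S_2'$ empty, gives a $3$-realizer of $\bP$.
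\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (f) at (-2,0);   \coordinate (d) at (-1,-1);
\coordinate (r) at (0,0);    \coordinate (x) at (2,0);
\coordinate (y) at (4,0);    \coordinate (k) at (5.5,0);
\coordinate (s) at (0,1.5);  \coordinate (t) at (2,1.5);
\coordinate (z) at (4,1.5);  \coordinate (e) at (5.5,1.5);
\draw (f)--(d)--(r);
\draw (s)--(x)--(z)--(y)--(t);
\draw (z)--(k)--(e);
\draw[dashed,thick] (s)--(r)--(t);
\foreach \v in {d,r,x,y,k} {\fill (\v) circle (2pt); \node[below] at (\v) {$\v$};}
\foreach \v in {f,s,t,z,e} {\fill (\v) circle (2pt); \node[above] at (\v) {$\v$};}
\end{tikzpicture}
\caption{A unicycle poset. The dashed edges separate $\bR=\{d,f,r\}$ from $\bS$.}
\label{fig:example}
\end{figure}

\begin{example}
In the tree $\bS$ of Figure~\ref{fig:example}, the set $\bQ$ is the path $s,x,z,y,t$. Lemma~\ref{lem:path} gives $Q_1=x\,s\,y\,z\,t$ and $Q_2=y\,t\,x\,z\,s$, and we choose $Q_3=x\,y\,z\,s\,t$. Adding the component $\{k,e\}$ gives the realizer
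\[
x\,s\,y\,k\,z\,t\,e,\qquad y\,t\,x\,k\,e\,z\,s,\qquad k\,e\,x\,y\,z\,s\,t
\]
of $\bS$. We list its last word first, and glue it with the realizer $(d\,r\,f,\ d\,f\,r,\ d\,f\,r)$ of $\bR$. The whole poset is realized by
\[
k\,e\,x\,y\,z\,d\,r\,s\,t\,f,\qquad
d\,f\,r\,x\,s\,y\,k\,z\,t\,e,\qquad
d\,f\,r\,y\,t\,x\,k\,e\,z\,s.
\]
\end{example}

\section{Beyond one cycle}\label{sec:beyond}

We now prove Theorem~\ref{thm:disjoint}. Call a poset \emph{flexible} if, for each of its elements $a$, it has a $3$-realizer with a word ending with $\up a$, and a $3$-realizer with a word starting with $\dn a$. The proof of Proposition~\ref{prop:tree} adapts to flexible posets attached to a path.

\begin{lemma}\label{lem:flexible}
Let $\bW$ be an induced path in a poset $\bT$. Suppose that each component of $\bT\setminus\bW$ is flexible and is joined to $\bW$ by exactly one edge. For any $\bX\subseteq\bY\subseteq\bW$, there is a realizer $(L_1,L_2,L_3)$ of $\bT$ such that $L_3$ ends with both $\up\bX$ and $\up\bY$, and such that $L_1$ starts with $\dn\bW$ if $|\bW|=1$.
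\end{lemma}

\begin{proof}
Let $\bK$ be a component of $\bT\setminus\bW$, attached by the edge $kw$ with $k\in\bK$ and $w\in\bW$. If $k\lessdot w$, we call $\bK$ a \emph{lower} component with \emph{anchor} $w$. If $w\lessdot k$, we call it an \emph{upper} component with anchor $k$. Let $\bQ$ consist of $\bW$ and all the anchors. It is a tree poset with $\bQ=\up_{\bQ}\bW$, so Lemma~\ref{lem:path} gives it a realizer $(Q_1,Q_2)$. Let $Q_3$ be a linear extension of $\bQ$ that ends with both of the nested up-sets $\up_{\bQ}\bX$ and $\up_{\bQ}\bY$.

Starting from $(Q_1,Q_2,Q_3)$, we add the components in the order of their anchors in $Q_2$. All the intermediate posets are convex in $\bT$. As before, the current realizer $(L_1,L_2,L_3)$ will restrict to $(Q_1,Q_2,Q_3)$, and all letters to the right of the next anchor $u$ in $L_2$ will belong to $\bQ$. Hence a letter to the right of $u$ in both $L_1$ and $L_2$ is an element of $\bQ$ greater than $u$. A lower component can therefore be added with Lemma~\ref{lem:glue}, exactly as in Proposition~\ref{prop:tree}.

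Suppose that the next component $\bK$ is an upper one. Take a realizer $(K_1,K_2,K_3'K_3'')$ of $\bK$ in which the set of letters of $K_3''$ is $\up_{\bK}u$. Replace the letter $u$ by $K_1$ in $L_1$, by $K_2$ in $L_2$ and by $K_3''$ in $L_3$, and put $K_3'$ at the beginning of $L_3$. The new words restrict to the old realizer and to that of $\bK$. Consider an old letter $x\neq u$ and some $y\in\bK$. Since $u$ is maximal in $\bQ$, the letter $x$ was to the left of $u$ in $L_1$ or $L_2$, so $y$ is not to the left of $x$ in all three new words. Moreover, $x$ is to the left of $y$ in all three exactly when $x<u$ and $u\leq y$, that is, when $x<y$. So the new words form a realizer. The remaining anchors are strictly to the right of $u$ in $Q_2$, so the condition on $L_2$ persists.

In both kinds of steps, the new letters that are not above an element of $\bW$ go to the beginning of $L_3$. The others take the place of an anchor, and are above the same elements of $\bW$ as this anchor. Hence the final word $L_3$ ends with both $\up\bX$ and $\up\bY$. If $\bW=\{w\}$, then $w$ is the first letter of $Q_1$, and only elements smaller than $w$ are ever inserted to its left in $L_1$. So $L_1$ starts with $\dn w$.
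\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
As in Section~\ref{sec:closing}, we may assume that $\bP$ is connected. We show by induction on $|\bP|$ that $\bP$ is flexible. Let $a\in\bP$. By duality, it is enough to find a $3$-realizer with a word ending with $\up a$.

If $a$ is on no cycle, each component of $\bP\setminus\{a\}$ is joined to $a$ by exactly one edge. These components are convex, and flexible by induction. Apply Lemma~\ref{lem:flexible} with $\bX=\bY=\bW=\{a\}$.

Now let $a$ be on a cycle $\bC$. No other cycle meets $\bC$, so $\bC$ has no chord and each component of $\bP\setminus\bC$ is joined to $\bC$ by exactly one edge. Again these components are flexible by induction. Choose $r\leq a$ minimal in $\bC$, and let $s,t$ be its neighbours on $\bC$. Let $\bR$ consist of $r$ and the components joined to $r$, and let $\bS:=\bP\setminus\bR$. By Remark~\ref{rem:cut}, $\bP$ is the gluing of $\bR$ and $\bS$ along $(\dn r,\up\{s,t\})$. In particular, either $a=r$ or $a\in\up\{s,t\}$.

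Apply Lemma~\ref{lem:flexible} to $\bR$ with $\bX=\bY=\bW=\{r\}$, and to $\bS$ with $\bW=\bC\setminus\{r\}$, $\bX=\{a\}\setminus\{r\}$ and $\bY=\bX\cup\{s,t\}$. After reordering, we obtain realizers $(R_1,R_2,R_3)$ and $(S_1,S_2,S_3)$ such that:
\begin{itemize}
\item $R_1$ starts with $\dn r$, and $R_2$ ends with $\up_{\bR}r$;
\item $S_2$ ends with $\up\{s,t\}$, and also with $\up a$ if $a\neq r$.
\end{itemize}
Apply Lemma~\ref{lem:glue} with $S_1'$ empty and with $S_2''$ the suffix of $S_2$ on $\up\{s,t\}$. The word $S_2'R_2S_2''$ ends with $\up_{\bR}r\cup\up\{s,t\}=\up r$. If $a\neq r$, it also ends with $\up a$, because $S_2''$ does.
\end{proof}

\begin{remark}
Theorem~\ref{thm:disjoint} fails for edge-disjoint cycles. Consider the poset with covers $a_i\lessdot x\lessdot c_i$ and $a_i\lessdot b_i\lessdot c_i$ for $1\leq i\leq n$, whose $n$ cycles meet only in $x$. Felsner, Trotter and Wiechert showed that it has dimension $4$ when $n\geq17$ \cite{FTW}; see also \cite[Section 2]{TWW}.
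\end{remark}

The smallest case with edge-disjoint cycles that Theorem~\ref{thm:disjoint} does not cover is the following.

\begin{question}
Is $\dim(\bP)\leq3$ whenever the cover graph of $\bP$ has exactly two cycles, and these share a vertex?
\end{question}

\end{document}
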